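\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Analytic versus topological lattice cohomology]
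{The analytic lattice cohomology of a surface singularity need not embed in the topological one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Agoston and N\'emethi constructed a morphism from the analytic to the
topological lattice cohomology of a normal surface singularity. We settle
the question of its injectivity in the negative. Already for double points
in $\C^3$, the kernel can have arbitrarily large rank in any prescribed
finite range of cohomological degrees. The lowest analytic weight is not a
topological invariant. It can lie arbitrarily far below the lowest
topological weight, even for hypersurfaces with integral homology sphere
link.
\end{abstract}

\maketitle

\section{Introduction}

Two lattice cohomologies are attached to a normal surface singularity whose
link is a rational homology sphere. The topological one, $\bH^*_{top}$, was
introduced by N\'emethi \cite{Nlat}. It is built from the Riemann--Roch
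function $\chi$ on the exceptional cycles of a resolution, and by Zemke
\cite{Ze} it computes the Heegaard Floer homology of the link. The analytic
one, $\bH^*_{an}$, is due to \'Agoston and N\'emethi \cite{AN1}, see also
\cite[\S 11.9]{Book}. Its weight function $w_{an}$ involves the Hilbert
function of the divisorial filtration, and its Euler characteristic is the
geometric genus. The inequality $w_{an}\leq\chi$ gives a graded
$\Z[U]$-module morphism
$$\HH^*:\bH^*_{an}\longrightarrow \bH^*_{top}.$$

In \cite{AN1} the module $\bH^*_{an}$ is computed for rational, weighted
homogeneous, Gorenstein elliptic and certain superisolated germs, and for
generic analytic structures. In several of these cases $\HH^*$ is an
isomorphism. N\'emethi and Schefler \cite{NS} have since given an algebraic
construction of the analytic theory and computed it for further families.

\'Agoston and N\'emethi ask which modules $\bH^*_{an}$ occur on a fixed
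topological type \cite[Problem 7.1.2]{AN2}. The first question here is
whether all of them are submodules of $\bH^*_{top}$:
\begin{center}
\emph{Is $\HH^*$ always injective?}
\end{center}
(As far as we know, the expectation that it is also goes back to them.) A
positive answer would bound $\bH^*_{an}$, in every bidegree, by the topology
of the link. It would also force $\min w_{an}=\min\chi$, so the analytic
counterpart of the $d$-invariant would be topological.

We show that the answer is negative in every cohomological degree, and that
the failure is unbounded. Consider the double points
$$z^2=\prod_{i=1}^{4t+1}\big((u-iv)^3-v^{36t+7+6\rho}\big)
\qquad(t\geq1,\ \rho\geq 0).$$
For them we find
$$\min\chi=-9t^2-t,\qquad \min w_{an}=-10t^2-t.$$
Moreover, for $t\geq5$ the kernel of $\HH^q$ has rank at least $\rho^{q+1}$
for all $0\leq q\leq 4t$, see (\ref{corA}). A second family has integral
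homology sphere links and unbounded $\min\chi-\min w_{an}$, see
(\ref{corB}). In all these examples $\bH^*_{an}$ is nonzero in weights where
$\bH^*_{top}$ vanishes, so no other graded morphism is injective either.
Both families are special cases of Theorem \ref{main}. At the end we give a
complete intersection counterexample whose graph has only eight vertices.

The mechanism is as follows. The graphs have long branches along which
$\chi$ is periodic, going up by one and down by one in each period. Each
step up corresponds to a condition imposed on functions, and $w_{an}$
registers it only if it is independent of the other conditions. Near the
base of the branches there are too few functions for this. Hence $w_{an}$
falls below $\chi$, and stays below it along the periodic part. Higher
cohomology comes from the product of several such branches.

The Hilbert function of the divisorial filtration was studied in \cite{CDG},
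and compared with $\chi$ along Laufer's computation sequences \cite{La} in
\cite{NPS}. Sections \ref{s:top} and \ref{s:an} contain versions of the
reduction theorems of L\'aszl\'o--N\'emethi \cite{LN} and
\'Agoston--N\'emethi \cite{AN1}, which we prove in the form needed.

\section{Notations and preliminaries}

\subsection{The resolution}
Let $(X,o)$ be a complex normal surface singularity with rational homology
sphere link. Fix a good resolution $\tX\to X$. Its exceptional curves
$\{E_a\}_{a\in\cV}$ are rational and form a tree. They generate a lattice
$L$ with negative definite intersection form $(\,,)$, which we order
coefficientwise. The rational cycle $Z_K$ is defined by
$(Z_K,E_a)=E_a^2+2$, and $\chi(l):=-(l,l-Z_K)/2$. Thus $\chi(E_a)=1$ and
\begin{equation}\label{add}
\chi(l+l')=\chi(l)+\chi(l')-(l,l').
\end{equation}
For $l>0$ one has $\chi(l)=h^0(\cO_l)-h^1(\cO_l)$. We write $\min\chi$ for
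the minimum of $\chi$ on $L$, and $p_g=h^1(\cO_{\tX})$. For $l\in L$ set
$$\cF(l):=\{g\in\cO_{X,o}:\ \ord_{E_a}g\geq l_a\ \text{for all }a\},\qquad
\hh(l):=\dim\cO_{X,o}/\cF(l).$$

\subsection{The two lattice cohomologies}\label{lat}
We follow \cite{Nlat,AN1}, and consider only the canonical
spin$^c$-structure. The quadrant $\R_{\geq0}^{\cV}$ is divided into unit
lattice cubes. For a function $w:L_{\geq0}\to\Z$, let $S_n(w)$ be the union
of the cubes, of any dimension, all of whose vertices have weight $\leq n$.
Set
$$\bH^q(w):=\bigoplus_n H^q(S_n(w),\Z).$$
The $n$-th summand is the part of \emph{weight} $n$, and $U$ acts by
restriction from $S_{n+1}$ to $S_n$. The choice $w=\chi$ gives
$\bH^*_{top}$, and the choice
$$w_{an}(l):=\hh(l)-h^1(\cO_l)\qquad(w_{an}(0)=0)$$
gives $\bH^*_{an}$. Since $\cO_{X,o}/\cF(l)$ injects into $H^0(\cO_l)$, one
has $w_{an}\leq\chi$. The inclusions $S_n(\chi)\subset S_n(w_{an})$ induce
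$\HH^*$. If $n<\min\chi$, then $S_n(\chi)$ is empty. Therefore
\begin{equation}\label{ker}
H^q(S_n(w_{an}),\Z)\subset\ker\HH^q\qquad\text{for all }n<\min\chi.
\end{equation}

\subsection{Distinguished curves}\label{dist}
Fix exceptional curves $E_0,\ldots,E_m$ such that every other exceptional
curve has valency $\leq2$ and self-intersection $\leq-2$. We call these other
curves \emph{string curves}. They form disjoint strings, and each $E_j$
meets a given string at most once, at one of its ends. Contracting the
strings we get a normal surface $X'$ with cyclic quotient singularities.

For a Weil divisor $B$ on $X'$, let $B^*$ be its numerical pull-back to
$\tX$, which is orthogonal to the string curves. If $E_j$ is not a component
of $B$ and $P\in E_j\subset X'$, then $(B\cdot E_j)_P$ denotes the
contribution of the points above $P$ to $(B^*,E_j)$.

Elements of $\Z^{m+1}$ are written as $\bl=(l_0,\ldots,l_m)$, and
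$\be_0,\ldots,\be_m$ is the standard basis. A cycle \emph{lies over} $\bl$
if its $E_j$-coefficient is $l_j$ for $0\leq j\leq m$. For a function
$\varphi$ on $\Z^{m+1}$ we put
$\partial_j\varphi(\bl):=\varphi(\bl+\be_j)-\varphi(\bl)$.

\section{The topological weight function}\label{s:top}

\subsection{Minimizing over the strings}
Let $\bar\chi(\bl)$ be the minimum of $\chi$ on the cycles of $L$ lying over
$\bl$. Set $\bl^*:=(\sum_jl_jE_j)^*$. Call a cycle $y\in L$
\emph{admissible} if $(y,E_a)\leq0$ for all string curves $E_a$. Admissible
cycles over $\bl$ exist, all of them are $\geq\bl^*$, and the minimum of two
of them is admissible. Hence there is a smallest one, $x(\bl)$.

\begin{lemma}\label{laufer}
One has $\bar\chi(\bl)=\chi(x(\bl))$ and
$\partial_j\bar\chi(\bl)=1-(x(\bl),E_j)$.
\end{lemma}

\begin{proof}
Let $D\geq0$ be supported on one string, with consecutive coefficients
$d_1,\ldots,d_h$, and put $d_0=d_{h+1}=0$. Since the self-intersections are
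$\leq-2$,
$$\chi(D)\geq\tfrac12\textstyle\sum_{a=0}^h(d_a-d_{a+1})^2\geq\max_a d_a.$$
Consequently, every $D\geq0$ supported on the string curves satisfies
\begin{equation}\label{str}
\chi(D)\geq (D,E_j)\geq 0\qquad(0\leq j\leq m).
\end{equation}

Write $x=x(\bl)$, and let $y$ lie over $\bl$. If $y\geq x$, then
$\chi(y)\geq\chi(x)$ by (\ref{add}) and (\ref{str}). If $y<x$, then
$(y,E_a)>0$ for some string curve $E_a$. Necessarily $y+E_a\leq x$, and
$\chi(y+E_a)\leq\chi(y)$. Repeating this step we arrive at $x$, so again
$\chi(y)\geq\chi(x)$. For arbitrary $y$, (\ref{add}) now gives
$$\chi(x)+\chi(y)\geq\chi(\min\{x,y\})+\chi(\max\{x,y\})\geq2\chi(x).$$
This proves the first identity.

The cycle $x(\bl+\be_j)-E_j$ is admissible and lies over $\bl$. Thus
$x(\bl+\be_j)=x+E_j+D$ with $D\geq0$ supported on the string curves. By
(\ref{str}),
$$\bar\chi(\bl+\be_j)=\chi(x+E_j)+\chi(D)-(x,D)-(E_j,D)\geq\chi(x+E_j).$$
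The opposite inequality holds by the definition of $\bar\chi$. Finally,
$\chi(x+E_j)=\chi(x)+1-(x,E_j)$.
\end{proof}

\subsection{The increments}
The next formula has the shape of Pinkham's formula for weighted homogeneous
germs \cite{Pi}.

\begin{proposition}\label{incr}
Let $G$ be a meromorphic function with $\ord_{E_j}G=l_j$. On $X'$ set
$B:=\dv G-\sum_kl_kE_k$. Then
$$\partial_j\bar\chi(\bl)=1+\sum_{P\in E_j}\big\lfloor (B\cdot E_j)_P\big\rfloor.$$
\end{proposition}

\begin{proof}
Consider a string meeting $E_j$. Let $-b_1,\ldots,-b_h$ be its
self-intersections and $c_1,\ldots,c_h$ the coefficients of $\bl^*$ on it,
numbered starting from $E_j$. Put $c_0=l_j$. Put $c_{h+1}=l_k$ if the string
leads to another curve $E_k$, and $c_{h+1}=0$ otherwise. Then
$c_{a+1}=b_ac_a-c_{a-1}$ for $1\leq a\leq h$.

Define integers $y_a$ by the same recursion, starting from $y_0=l_j$ and
$y_1=\lceil c_1\rceil$. As $b_a\geq2$, the sequence $y_a-c_a$ is
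non-decreasing, so $y_{h+1}\geq c_{h+1}$. Hence $y_1,\ldots,y_h$ satisfy the
admissibility conditions on this string. Since $x(\bl)$ is minimal and
$x(\bl)\geq\bl^*$, its first coefficient on the string is $\lceil c_1\rceil$.
Writing $\{\cdot\}$ for the fractional part, we get
$$(x(\bl),E_j)=(\bl^*,E_j)+\sum\{-c_1\},$$
where the sum runs over the strings meeting $E_j$.

The divisor of $G$ on $\tX$ is $B^*+\bl^*$. It is orthogonal to $E_j$, so
$(\bl^*,E_j)=-\sum_P(B\cdot E_j)_P$. It is also integral. Hence
$(B\cdot E_j)_P\equiv-c_1 \pmod\Z$ if $P$ is the image of a string, while
$(B\cdot E_j)_P\in\Z$ for all other $P$. Thus
$(x(\bl),E_j)=-\sum_P\lfloor(B\cdot E_j)_P\rfloor$, and (\ref{laufer})
applies.
\end{proof}

\section{The analytic weight function}\label{s:an}

\subsection{Duality}
In this section $(X,o)$ is Gorenstein. Let $\Omega$ be a nowhere vanishing
holomorphic 2-form on $X\setminus o$. Its divisor on $\tX$ is $-Z_K$. Serre
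duality and the Grauert--Riemenschneider theorem identify $H^1(\cO_l)^*$
with $H^0(\Omega^2_{\tX}(l))/H^0(\Omega^2_{\tX})$, cf.\ \cite{La}. Hence
$p_g=\hh(Z_K)$ and
\begin{equation}\label{dual}
w_{an}(l)=\hh(l)+\hh(Z_K-l)-p_g\qquad(l\geq0).
\end{equation}

\subsection{Restriction to the distinguished curves}
Let $Z_K$ lie over $\bK=(K_0,\ldots,K_m)$, and assume $\bK\geq0$. Set
\begin{gather*}
\bar\cF(\bl):=\{g\in\cO_{X,o}:\ \ord_{E_j}g\geq l_j\ \text{for }0\leq j\leq m\},\\
\bar\hh(\bl):=\dim\cO_{X,o}/\bar\cF(\bl),\qquad
\bar w(\bl):=\bar\hh(\bl)+\bar\hh(\bK-\bl)-p_g.
\end{gather*}

\begin{lemma}\label{lift}
\begin{enumerate}
\item $\bar\cF(\bK)=\cF(Z_K)$. In particular, $p_g=\bar\hh(\bK)$.
\item If $y\in L_{\geq0}$ lies over $\bl$, then
$w_{an}(y)\geq\bar w(\min\{\bl,\bK\})$.
\item There are cycles $s(\bl)\in L_{\geq0}$ over $\bl$, defined for
$0\leq\bl\leq\bK$ and non-decreasing in $\bl$, such that
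$$w_{an}(y)\leq\bar\hh(\bl')+\bar\hh(\bK-\bl)-p_g
\quad\text{whenever}\quad s(\bl)\leq y\leq s(\bl').$$
In particular, $w_{an}(s(\bl))=\bar w(\bl)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g\in\bar\cF(\bK)$, then $g\Omega$ is holomorphic on the smooth part
of $X'$. The singularities of $X'$ are rational, so $g\Omega$ is holomorphic
on $\tX$ by \cite{La}. The other inclusion is clear.

(2) This follows from (\ref{dual}) by dropping the conditions along the
string curves.

(3) For a string curve $E_a$, define the $E_a$-coefficient of $s(\bl)$ as the
maximum of $0$ and of the numbers $(Z_K)_a-\ord_{E_a}g$, where
$0\neq g\in\bar\cF(\bK-\bl)$. Then $s$ is non-decreasing, and
$\cF(Z_K-s(\bl))=\bar\cF(\bK-\bl)$. By (1),
$\bar\cF(\bl)\cdot\bar\cF(\bK-\bl)\subset\cF(Z_K)$, which gives
$\cF(s(\bl))=\bar\cF(\bl)$. Now use (\ref{dual}) and the monotonicity of
$\hh$.
\end{proof}

\section{A family of double points}

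\subsection{The setup}\label{setup}
Fix odd positive integers $m,p,r$ with $\gcd(p,r)=1$, and an integer
$\rho\geq0$. Put
$$N_0:=3mpr,\qquad K_0:=N_0-2(p+r)+1,\qquad \kappa:=3K_0+4+6\rho.$$
Then $K_0$ is even and non-negative, and $\kappa\equiv4\pmod6$. Give the
variables $u,v$ the degrees $r,p$ respectively, and choose a monomial $M$ of
degree $3pr+\kappa$. Our singularity is
\begin{equation}\label{X}
(X,o)=\{z^2=f(u,v)\},\qquad f:=\prod_{i=1}^m(g_i^3-M),\qquad g_i:=u^p-i\,v^r.
\end{equation}
From now on $i$ runs over $1,\ldots,m$ and $j$ over $0,\ldots,m$.

For $n\in\Z$, write $n=rc+pc'$ with $c,c'\in\Z$, and set
$$d(n):=1+\lfloor c/p\rfloor+\lfloor c'/r\rfloor,\qquad e(n):=d(n)-m.$$
These numbers do not depend on the choice of $c,c'$. If $n\geq0$, then
$d(n)$ is the number of monomials of degree $n$, and if $n<0$, then
$d(n)\leq0$. Moreover, $d(-n-p-r)=-d(n)$ and $d(n)\geq(n+p+r)/(pr)-1$.
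Therefore
\begin{equation}\label{sign}
e(n)<0\ \text{ for } n<0,\qquad e(n)\geq0\ \text{ for } 2n\geq K_0.
\end{equation}
For $0\leq k\leq K_0$ define
\begin{gather*}
V(k):=\sum_{0\leq2n<k}e(n),\qquad T(k):=\sum_{2n\geq k}\max\{0,-e(n)\},\\
\psi(k):=V(k)+V(K_0-k)-V(K_0),\qquad \phi(k):=\psi(k)-T(k)-T(K_0-k).
\end{gather*}
The function $T$ is non-increasing, and $T(K_0)=0$. Finally, put
$\omega(n):=1$ if $n\equiv1\pmod6$, and $\omega(n):=0$ otherwise.

\subsection{The resolution}\label{res}
Blow up the origin of $\C^2$ with weights $(r,p)$, and let $F_0$ be the
exceptional curve. Away from the strict transforms of the axes there are
monomial coordinates $(\zeta,\xi)\in\C\times\C^*$ with $F_0=\{\zeta=0\}$ and
$\xi=u^p/v^r$. For a suitable integer $c_n$, the weighted homogeneous
polynomials of degree $n\geq0$ are exactly the functions
\begin{equation}\label{forms}
\zeta^n\xi^{c_n}Q(\xi),\qquad Q\in\C[\xi],\ \deg Q<d(n).
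\end{equation}
The strict transform of $\{f=0\}$ meets $F_0$ only at the points $\xi=i$.
There, with $\eta=\xi-i$ and units $\epsilon,\epsilon'$, one has
$f=\epsilon'\zeta^{N_0}(\eta^3-\epsilon\zeta^\kappa)$.

Blow up each of these points with weights $(3,\kappa)$ for $(\zeta,\eta)$.
We get a surface $Y$ with new exceptional curves $F_i$. The order of $f$
along $F_i$ is $N_i:=3N_0+3\kappa$. On $Y$, the strict transform of
$\{f=0\}$ misses $F_0$, and it meets each $F_i$ once, transversally, at a
smooth point of $Y$. In particular $f$ is reduced, so $(X,o)$ is normal.

Let $X'\to Y$ be the normalized double cover $z^2=f$. Locally $Y$ is toric
and the branch locus lies in the toric boundary. Hence $X'$ is locally toric
as well, with the exceptional curve contained in the boundary, cf.\
\cite[III.5]{BHPV}. Every $N_j$ is odd, so the cover is ramified along
$F_j$, and the curve $E_j$ above $F_j$ is isomorphic to it. Thus the minimal
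resolution $\tX$ of $X'$ is a good resolution of $X$ whose exceptional set is
a tree of rational curves. So the link is a rational homology sphere, and we
are in the situation of (\ref{dist}).

For $g\in\C\{u,v\}$ one has $\ord_{E_j}g=2\ord_{F_j}g$. This gives the
following orders of vanishing.
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & \text{Laurent monomial of degree }n & g_i & z\\ \hline
E_0 & 2n & 2pr & N_0\\
E_i & 6n & 6pr+2\kappa & 3N_0+3\kappa
\end{array}
\end{equation}
The form $du\wedge dv$ has order $p+r-1$ along $F_0$ and order
$3(p+r)+\kappa-1$ along $F_i$. Hence $\Omega=du\wedge dv/z$ has a pole of
order $K_0$ along $E_0$, and of order
\begin{equation}\label{Ki}
K_i=3K_0+\kappa-2
\end{equation}
along $E_i$. Note that $K_i\equiv2\pmod 6$ and $3K_0\leq K_i\leq2\kappa$.

We also need local intersection numbers on $X'$. They follow from those on
$Y$ by the projection formula, since $F_j$ pulls back to $2E_j$ and
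$F_0\cdot F_i=1/\kappa$.
\begin{itemize}
\item $E_0$ and $E_i$ meet at one point, with intersection number
$1/(2\kappa)$.
\item The non-compact parts of $\dv u$ and $\dv v$ miss every $E_i$. They
meet $E_0$ at two distinct points, with intersection numbers $1/p$ and $1/r$.
\item The non-compact parts of $\dv z$ and $\dv g_i$ miss $E_0$. They meet
$E_i$ at two distinct points, with intersection numbers $1/2$ and $1/3$.
\end{itemize}

\subsection{The topological part}

\begin{proposition}\label{topmin}
$\min\chi=\min_{0\leq k\leq K_0}\psi(k)$, and this minimum is attained in
$L_{\geq0}$.
\end{proposition}

\begin{proof}
First we compute $\partial_i\bar\chi(\bl)$. Choose $a\in\{0,1\}$ and
$b\in\{0,1,2\}$ such that $\alpha:=3a+2b\equiv l_i\pmod6$. By (\ref{table})
there is a Laurent monomial $M'$ for which $G=z^ag_i^bM'$ has order $l_i$
along $E_i$. Its order along $E_0$ is then $(l_i-\kappa\alpha)/3$. Since
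$\lfloor a/2\rfloor=\lfloor b/3\rfloor=0$, (\ref{incr}) gives
$$\partial_i\bar\chi(\bl)=1+\Big\lfloor\frac{l_i-3l_0}{6\kappa}-\frac\alpha6\Big\rfloor.$$
As $l_i$ runs through the residues $0,1,\ldots,5$, the number $\alpha$ takes
the values $0,7,2,3,4,5$. Thus
$1+\lfloor-\alpha/6\rfloor=\omega(l_i+1)-\omega(l_i)$. It follows that the
function
$$\Psi(\bl):=\bar\chi(\bl)-\textstyle\sum_i\omega(l_i)$$
satisfies $\partial_i\Psi\leq0$ if $l_i<3l_0+\kappa$, and
$\partial_i\Psi\geq0$ if $l_i\geq3l_0$. So, for fixed $l_0=k\in\Z$, it is
constant on the box $3k\leq l_i\leq3k+\kappa$, and this constant
$\tilde\psi(k)$ is its minimum. The box contains points where all
$\omega(l_i)$ vanish. Therefore $\min\chi=\min_{k\in\Z}\tilde\psi(k)$.

Next, $\tilde\psi(0)=\bar\chi(0)=0$, and
$\tilde\psi(k+1)-\tilde\psi(k)=\partial_0\bar\chi(k,3k+3,\ldots,3k+3)$. We
evaluate the last term by (\ref{incr}).

If $k=2n$, let $G$ be a Laurent monomial of degree $n$. The coefficient of
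each $E_i$ in $B$ is $-3$, and $\lfloor-3/(2\kappa)\rfloor=-1$. So the
increment is $d(n)-m=e(n)$.

If $k$ is odd, write $k=K_0-1-2n$. Let $G$ be the product of $z$ and a
Laurent monomial of degree $(k-N_0)/2=-n-p-r$. The coefficient of each $E_i$
in $B$ is $3\kappa-3$, and $\lfloor(3\kappa-3)/(2\kappa)\rfloor=1$. So the
increment is $d(-n-p-r)+m=-e(n)$.

Summing the increments, we get $\tilde\psi=\psi$ on $[0,K_0]$. By
(\ref{sign}) the increments are $\leq0$ for $k<0$ and $\geq0$ for
$k\geq K_0$. Thus the minimum of $\bar\chi$ is attained at some $\bl\geq0$
with $l_0\leq K_0$, and for this point $x(\bl)\geq\bl^*\geq0$.
\end{proof}

\subsection{The analytic part}

\begin{lemma}\label{hilb}
For $0\leq\bl\leq\bK$ one has
$$\bar\hh(\bl)=\sum_{0\leq2n<l_0}d(n)+\sum_{2n\geq l_0}
\min\big\{d(n),\ \#\{i:6n<l_i\}\big\}.$$
\end{lemma}

\begin{proof}
Since $N_j\geq K_j$, we have $z\in\bar\cF(\bl)$. So $\bar\hh(\bl)$ is the
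colength of $\bar\cF(\bl)\cap\C\{u,v\}$. Write $g\in\C\{u,v\}$ as
$\sum_n\zeta^n\xi^{c_n}Q_n(\xi)$, as in (\ref{forms}). Then
$$\ord_{E_0}g=\min\{2n:Q_n\neq0\},\qquad
\ord_{E_i}g=\min_n\,(6n+2\kappa\ord_{\xi=i}Q_n).$$
As $l_i\leq2\kappa$, the function $g$ lies in $\bar\cF(\bl)$ if and only if
$Q_n=0$ for $2n<l_0$, and $Q_n(i)=0$ for $6n<l_i$. Vanishing at $h$ distinct
points imposes $\min\{d(n),h\}$ conditions on the polynomials of degree
$<d(n)$.
\end{proof}

\begin{proposition}\label{anw}
For $0\leq\bl\leq\bK$ one has
$$\bar w(\bl)\geq\phi(l_0)+\textstyle\sum_i\omega(l_i),$$
with equality if $3K_0\leq l_i\leq\kappa-2$ for all $i$.
\end{proposition}

\begin{proof}
Suppose first that $l_i\geq3K_0$ for all $i$. In the second sum of
(\ref{hilb}), the terms with $2n<K_0$ equal $\min\{d(n),m\}$. By
(\ref{sign}), the other terms equal $\#\{i:6n<l_i\}$. Hence
\begin{equation}\label{deep}
\bar\hh(\bl)=V(l_0)-T(l_0)+\textstyle\sum_i\lceil l_i/6\rceil.
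\end{equation}
If $3K_0\leq l_i\leq\kappa-2$ for all $i$, then by (\ref{Ki}) this formula
applies to $\bl$, to $\bK-\bl$ and to $\bK$. Since $K_i\equiv2\pmod6$,
$$\lceil l_i/6\rceil+\lceil(K_i-l_i)/6\rceil-\lceil K_i/6\rceil=\omega(l_i).$$
Together with $p_g=\bar\hh(\bK)$ and $T(K_0)=0$, this gives the equality.

For the inequality, let $0\leq\bl\leq\bK-\be_i$. Put
$\theta_i(\bl):=\partial_i\bar\hh(\bl)-1$ if $6\mid l_i$, and
$\theta_i(\bl):=\partial_i\bar\hh(\bl)$ otherwise. By (\ref{hilb}) and
(\ref{sign}), $\theta_i(\bl)\leq0$, with equality if $l_i\geq3K_0$. The
function $\Phi(\bl):=\bar w(\bl)-\sum_i\omega(l_i)$ satisfies
$$\partial_i\Phi(\bl)=\theta_i(\bl)-\theta_i(\bK-\bl-\be_i).$$
This is $\leq0$ if $l_i<\kappa-2$, and $\geq0$ if $l_i\geq3K_0$. Thus, for
fixed $l_0$, the minimum of $\Phi$ is attained on the box
$3K_0\leq l_i\leq\kappa-2$, where $\Phi=\phi(l_0)$.
\end{proof}

\section{The Main Theorem}

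\subsection{}
Let $\Sigma_q$ be the $q$-skeleton of the cube $[0,\rho]^m$, divided into
unit cubes. If $q\leq m-1$, then $\rank H^q(\Sigma_q,\Z)\geq\rho^{q+1}$.
Indeed, the boundaries of the unit cubes in a $(q+1)$-dimensional face are
linearly independent cycles.

\begin{theorem}\label{main}
Let $(X,o)$ be the double point (\ref{X}), and put $\mu:=\min w_{an}$.
\begin{enumerate}
\item $\min\chi=\min_k\psi(k)$ and $\mu=\min_k\phi(k)$, where
$0\leq k\leq K_0$. In particular, $\min\chi-\mu\geq T(K_0/2)$.
\item For every $q\geq0$, the space $S_{\mu+q}(w_{an})$ has a retract which
is homotopy equivalent to $\Sigma_q$.
\item If $q<\min\chi-\mu$, then $\ker\HH^q$ contains a copy of
$H^q(\Sigma_q,\Z)$ in weight $\mu+q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first formula is (\ref{topmin}). By (\ref{lift}), $\mu$ is the
minimum of $\bar w$ on $0\leq\bl\leq\bK$. By (\ref{anw}) this is $\min\phi$,
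because $\omega(3K_0)=0$. One of $k$ and $K_0-k$ is at most $K_0/2$, so
$\psi(k)-\phi(k)\geq T(K_0/2)$ for all $k$.

(2) Fix $k$ with $\phi(k)=\mu$. Set $I:=[3K_0,\kappa-4]$. This interval has
length $6\rho$, and its endpoints are multiples of $6$. Let $J\subset I$ be
the complement of the open intervals $(6n,6n+2)$, $n\in\Z$. Let
$Y_q\subset I^m$ consist of the points with at most $q$ coordinates outside
$J$. Equivalently, $Y_q$ is the union of the unit cubes of $I^m$ on whose
vertices $\sum_i\omega(l_i)\leq q$. The pair $(I,J)$ is homotopy equivalent
to $([0,\rho],\{0,1,\ldots,\rho\})$, so $Y_q\simeq\Sigma_q$.

Define $R:\R_{\geq0}^\cV\to I^m$ by letting $R(y)_i$ be the point of $I$
nearest to the $E_i$-coefficient of $y$. This map sends each unit cube onto a
unit cube, and vertices onto vertices. Since $\omega$ vanishes at the
endpoints of $I$, (\ref{lift})(2) and (\ref{anw}) give
$$w_{an}(y)\geq\mu+\textstyle\sum_i\omega(R(y)_i)\qquad(y\in L_{\geq0}).$$
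Hence $R(S_{\mu+q}(w_{an}))\subset Y_q$.

In the other direction, identify $I^m$ with $\{k\}\times I^m$. Extend
$\bl\mapsto s(\bl)$ multilinearly over each unit cube. We obtain a continuous
map $\sigma:I^m\to\R^\cV_{\geq0}$ with $R\circ\sigma=\mathrm{id}$. Take a
unit cube of $Y_q$ with smallest vertex $\bl$ and largest vertex $\bl'$. As
$s$ is non-decreasing, $\sigma$ maps this cube into the rectangle
$[s(\bl),s(\bl')]$. By (\ref{lift})(3), (\ref{anw}) and (\ref{deep}), every
lattice point $y$ of the rectangle satisfies
\begin{align*}
w_{an}(y)&\leq\bar w(\bl)+\bar\hh(\bl')-\bar\hh(\bl)\\
&=\mu+\#\{i:l_i\equiv1\ (\mathrm{mod}\ 6)\}
+\#\{i:l_i\equiv0\ (\mathrm{mod}\ 6),\ l'_i=l_i+1\}.
\end{align*}
The last two terms add up to the maximum of $\sum_i\omega$ over the vertices
of the cube, which is at most $q$. Thus
$\sigma(Y_q)\subset S_{\mu+q}(w_{an})$, and $\sigma\circ R$ is the required
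retraction.

(3) This follows from (2) and (\ref{ker}).
\end{proof}

\section{Examples and counterexamples}

\subsection{Example (all cohomological degrees)}

\begin{corollary}\label{corA}
For $t\geq1$ and $\rho\geq0$, the singularity
$$z^2=\prod_{i=1}^{4t+1}\big((u-iv)^3-v^{36t+7+6\rho}\big)$$
has rational homology sphere link, $\min\chi=-9t^2-t$ and
$\min w_{an}=-10t^2-t$. In particular, $\HH^0$ is not injective. Moreover,
$$\rank\ker\HH^q\geq\rho^{q+1}\qquad\text{for}\quad0\leq q\leq\min\{4t,\,t^2-1\}.$$
\end{corollary}

\begin{proof}
Take $p=r=1$ and $m=4t+1$. Then $K_0=12t$ and $e(n)=n-4t$. Hence
$$\psi(2n)=n^2-6tn,\qquad\psi(2n+1)=n^2-(6t-1)n-4t,$$
and the smallest value is $\psi(6t+1)=-9t^2-t$. Next put
$$W(k):=V(k)-T(k)+T(0)=\sum_{0\leq2n<k}\max\{0,e(n)\}.$$
Then $\phi(k)=W(k)+W(K_0-k)-W(K_0)-T(0)$. Here $W\geq0$ and $W(6t)=0$, while
$W(K_0)=t(2t-1)$ and $T(0)=2t(4t+1)$. So $\min\phi=-10t^2-t$, and
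(\ref{main}) applies.
\end{proof}

\subsection{Example (integral homology sphere links)}

\begin{corollary}\label{corB}
For $t\geq1$, the link of
$$z^2=(u^3-v^{12t-5})^3-uv^{116t-52}$$
is an integral homology sphere, and $\min w_{an}\leq\min\chi-t$.
\end{corollary}

\begin{proof}
Take $m=1$, $p=3$, $r=12t-5$ and $\rho=0$. Then $K_0=84t-40$, and
$uv^{116t-52}$ has degree $9r+\kappa$. The $t$ numbers $n=2r-3h$,
$1\leq h\leq t$, are not in the semigroup generated by $3$ and $r$, so
$e(n)=-1$. They satisfy $n\geq21t-10=K_0/4$. Thus $T(K_0/2)\geq t$, and
(\ref{main})(1) gives the inequality.

The knot of $f$ is the $(3,9r+\kappa)$-cable of the $(3,r)$-torus knot. Its
Alexander polynomial is $\Delta_{3,r}(x^3)\Delta_{3,9r+\kappa}(x)$, where
$\Delta_{a,b}$ is that of the $(a,b)$-torus knot \cite{EN}. For odd $a,b$ one
has $\Delta_{a,b}(-1)=1$. Hence the double branched cover, which is the link
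of $X$, has trivial first homology.
\end{proof}

\begin{corollary}
The integer $\min w_{an}$ is not determined by the link. Its values on two
singularities with the same integral homology sphere link can differ by an
arbitrarily large amount.
\end{corollary}

\begin{proof}
By Nagy and N\'emethi \cite{NaN}, a non-rational graph with rational homology
sphere link supports an analytic structure (the generic one) with
$p_g=1-\min_{l>0}\chi(l)$. For this structure and any $l>0$ one has
$w_{an}(l)\geq1-p_g\geq\min\chi$. Apply this to the graph of (\ref{corB}).
\end{proof}

\subsection{Example (a small graph)}
Consider the graph
$$\begin{array}{ccccccccccc}
-2&\text{---}&-1&\text{---}&-8&\text{---}&-7&\text{---}&-1&\text{---}&-2\\
&&|&&&&&&|&&\\
&&-3&&&&&&-3&&
\end{array}$$
Let $E_0$ be the left node and $E_1$ the right one. The graph is unimodular.
By Neumann and Wahl \cite{NW} it is realized by the splice type complete
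intersection
$$u^2+v^3=xy^2,\qquad x^2+y^3=uv^5$$
in $\C^4$. The orders of $u,v,x,y$ along $(E_0,E_1)$ are $(21,18)$,
$(14,12)$, $(18,39)$ and $(12,26)$ respectively, and $\bK=(14,20)$.

These orders show that $1,v,u,y$ are linearly independent modulo
$\bar\cF(\bK)$, so $p_g\geq4$. They also show that
$\bar\hh(2,8)=\bar\hh(12,12)=1$. By (\ref{lift}),
$$\min w_{an}\leq\bar w(2,8)=2-p_g\leq-2.$$

Blowing down does not change $\min\chi$. After six blow-downs there remain
two cuspidal curves $C_0,C_1$ of arithmetic genus one, with $C_0^2=-2$,
$C_1^2=-1$ and $(C_0,C_1)=1$. Thus
$$\chi(aC_0+bC_1)=a(a-1)+b(b-1)/2-ab.$$
The minimum of this function on $\R^2$ is $-5/4$, and its value at $(1,1)$ is
$-1$. Hence $\min\chi=-1$, and $\HH^0$ is not injective by (\ref{ker}).

\begin{remark}
In (\ref{corA}) the ratio $\min w_{an}/\min\chi$ tends to $10/9$. We do not
know whether this ratio is bounded on the class of all singularities with
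rational homology sphere link and $\min\chi<0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN1} T. \'Agoston and A. N\'emethi, \emph{Analytic lattice
cohomology of surface singularities}, arXiv:2108.12294.

\bibitem{AN2} T. \'Agoston and A. N\'emethi, \emph{Analytic lattice
cohomology of surface singularities, II (the equivariant case)},
arXiv:2108.12429.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{CDG} A. Campillo, F. Delgado and S. M. Gusein-Zade,
\emph{Poincar\'e series of a rational surface singularity}, Invent. Math.
\textbf{155} (2004), 41--53.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory
and invariants of plane curve singularities}, Ann. of Math. Studies 110,
Princeton Univ. Press, 1985.

\bibitem{LN} T. L\'aszl\'o and A. N\'emethi, \emph{Reduction theorem for
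lattice cohomology}, Int. Math. Res. Not. (2015), no.~11, 2938--2985.

\bibitem{La} H. B. Laufer, \emph{On rational singularities}, Amer. J. Math.
\textbf{94} (1972), 597--608.

\bibitem{NaN} J. Nagy and A. N\'emethi, \emph{The Abel map for surface
singularities II. Generic analytic structure}, Adv. Math. \textbf{371}
(2020), 107268.

\bibitem{Nlat} A. N\'emethi, \emph{Lattice cohomology of normal surface
singularities}, Publ. RIMS Kyoto Univ. \textbf{44} (2008), 507--543.

\bibitem{NPS} A. N\'emethi, \emph{Poincar\'e series associated with surface
singularities}, Singularities I, Contemp. Math. 474, Amer. Math. Soc., 2008,
271--297.

\bibitem{Book} A. N\'emethi, \emph{Normal surface singularities}, Ergeb.
Math. Grenzgeb. 74, Springer, 2022.

\bibitem{NS} A. N\'emethi and G. Schefler, \emph{Lattice homology of
integrally closed submodules and Artin algebras}, arXiv:2603.26189.

\bibitem{NW} W. D. Neumann and J. Wahl, \emph{Complete intersection
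singularities of splice type as universal abelian covers}, Geom. Topol.
\textbf{9} (2005), 699--755.

\bibitem{Pi} H. Pinkham, \emph{Normal surface singularities with $\C^*$
action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem{Ze} I. Zemke, \emph{The equivalence of lattice and Heegaard Floer
homology}, arXiv:2111.14962.

\end{thebibliography}

\end{document}
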